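\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Saturation via Hilbert's identity]{Saturation on compact manifolds via
Hilbert's identity and Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buffe, Duca and Parada on the density of
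power and cone saturations on a compact manifold. We keep track only of the pure
powers of the initial functions. Hilbert's identity supplies both signs of these
powers, and Fourier inversion shows that they span a dense space. No theorem of
Stone--Weierstrass type is used. The argument also determines every stage of the
cone saturation, and gives the density theorem under Neumann boundary conditions
with fewer generators.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We are concerned with the functions that can be built from finitely many smooth
profiles on a compact manifold by taking linear combinations and $p$-th powers,
for a fixed integer $p\geq2$. Buffe, Duca and Parada \cite{BDP26a} showed that the
constants and the coordinates of an embedding produce in this way a dense subspace
of each Sobolev space. They also showed that, with one more profile, density
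persists when $p$ is even and new powers may only be subtracted. The purpose of
this note is to give a simpler proof of their theorem.\medskip

\noindent The original proof first generates all products of the profiles and
then appeals to Nachbin's theorem on dense subalgebras. We avoid both steps. It is
enough to follow the functions $\varphi,\varphi^p,\varphi^{p^2},\dots$, with
$\varphi$ in the initial space, because
\[
\Big(1+\frac{it}{N}\Big)^N\longrightarrow e^{it}\qquad\text{as }N=p^n\to\infty .
\]
The restriction on signs is removed by one exact identity, which applies to all
even degrees and all stages of the iteration.

\subsection{Manifolds without boundary}\label{ss:closed}
Let $(M,g)$ be a smooth compact Riemannian manifold. Unless stated otherwise,
function spaces are real. Let $E\subset C^\infty(M)$ be a finite-dimensional space
with $1\in E$. We recall the definitions of \cite{BDP26a}. The \emph{power
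saturation} $\sE_\infty$ of $E$ is given by
\begin{equation}\label{eq:power}
\sE_0:=E,\qquad
\sE_{n+1}:=\Span\big(\sE_n\cup\{\varphi^p:\varphi\in\sE_n\}\big),\qquad
\sE_\infty:=\bigcup_{n\geq0}\sE_n .
\end{equation}
When $p$ is even, the \emph{cone saturation} $\sF_\infty$ of $E$ is given by
\begin{equation}\label{eq:cone}
\begin{gathered}
\sF_0:=E,\qquad
\sC_n:=\Big\{\eta-\sum_{j=1}^J\varphi_j^p:\ J\geq1,\
\eta,\varphi_1,\dots,\varphi_J\in\sF_n\Big\},\\
\sF_{n+1}:=\overline{\sC_n}\cap\big(-\overline{\sC_n}\big),\qquad
\sF_\infty:=\bigcup_{n\geq0}\sF_n ,
\end{gathered}
\end{equation}
with closures in the Sobolev space under consideration.

Write $\mathcal P_N(E)$ for the space of polynomials of degree at most $N$ in the
elements of $E$. It has finite dimension, so it is closed for any norm. By
induction,
\begin{equation}\label{eq:upper}
\sE_n,\ \sF_n\subset\mathcal P_{p^n}(E),\qquad
\overline{\sC_n}\subset\mathcal P_{p^{n+1}}(E).
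\end{equation}
Thus \eqref{eq:cone} involves only smooth functions and does not depend on the
norm. Since $\sC_n$ is a convex cone containing $\sF_n$, the $\sF_n$ form an
increasing sequence of vector spaces, as do the $\sE_n$.

To a smooth map $\V=(V_1,\dots,V_m):M\to\R^m$ and a number $R>\max_M|\V|$ we
associate the smooth function
\begin{equation}\label{eq:aux}
V_{m+1}:=\big(R^2-|\V|^2\big)^{1/2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BDP26a}}]\label{th:main}
Suppose that $\partial M=\emptyset$ and that $\V$ is a smooth embedding. Let
$r\in\R$.
\begin{enumerate}
\item For each integer $p\geq2$, the power saturation of
$\Span\{1,V_1,\dots,V_m\}$ is dense in $H^r(M)$.
\item For each even $p\geq2$, the cone saturation of
$\Span\{1,V_1,\dots,V_{m+1}\}$ is dense in $H^r(M)$.
\end{enumerate}
Both spaces are also dense in $C^\infty(M)$, and their complexifications are dense
in $H^r(M;\C)$.
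\end{theorem}

Section~\ref{ss:proof} contains the proof. It identifies each stage of the two
recursions as well.

\begin{corollary}[Stages of the saturations]\label{cor:stages}
For the initial spaces of Theorem~\ref{th:main} and all $n\geq0$,
\[
\sE_n=\mathcal P_{p^n}(\sE_0),\qquad
\sC_n=\sF_{n+1}=\mathcal P_{p^{n+1}}(\sF_0).
\]
\end{corollary}

So the cones $\sC_n$ are vector spaces, and the closures in \eqref{eq:cone} can be
dropped for this initial space. By comparison, the proof of
\cite[Lemma 2.3]{BDP26a} reaches the polynomials of degree $2^k$ at stage $2k$.

\subsection{Manifolds with boundary}
Suppose now that $\partial M\neq\emptyset$, with unit normal $\nu$. Let
$\Delta_{\mathrm N}$ be the Laplace--Beltrami operator with Neumann condition, and
let $H^s_{\mathrm N}$ be the domain of $(I-\Delta_{\mathrm N})^{s/2}$.

\begin{theorem}[Neumann condition]\label{th:Neumann}
Suppose that $M$ embeds smoothly in $\R^m$. Then there are
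$G_1,\dots,G_{m+1}\in C^\infty(M)$, with $\partial_\nu G_j=0$ on $\partial M$,
such that the following holds for all $0\leq s<7/2$.
\begin{enumerate}
\item For each integer $p\geq2$, the power saturation of
$\Span\{1,G_1,\dots,G_m\}$ is dense in $H^s_{\mathrm N}$.
\item For each even $p\geq2$, the cone saturation of
$\Span\{1,G_1,\dots,G_{m+1}\}$ is dense in $H^s_{\mathrm N}$.
\end{enumerate}
The same is true after complexification.
\end{theorem}

This contains \cite[Theorem 1.4]{BDP26a}. There the power saturation starts from
$\ell+m+3$ profiles, where $\partial M$ embeds in $\R^\ell$; here $m+1$ profiles
suffice. The proof is in Section~\ref{ss:Neumann}.

\subsection{Relation to control theory and earlier work}
Saturation conditions are at the core of the method of Agrachev and Sarychev
\cite{AS05,AS06} for controlling nonlinear PDEs by finitely many modes; a general
framework is given in \cite{GHM18}. The recursion \eqref{eq:cone} appears in
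Nersesyan's study of parabolic equations on the torus \cite{Ner21}. In
\cite{BDP26a}, the density theorems lead to small-time approximate controllability
of Schr\"odinger, Klein--Gordon and parabolic equations. We do not revisit these
applications. The companion paper \cite{BDP26b} treats the nonlinearity
$|\nabla_g f|^2$ by generating trigonometric functions of an isometric embedding,
and it too concludes with Nachbin's theorem \cite{Nac49}.\medskip

\noindent The closest work is \cite{BDP26a}, and we know of no other proof of
Theorem~\ref{th:main}. We take from it the profile \eqref{eq:aux}, which its
authors credit to Nersesyan, and the idea of reversing a sign by means of
$V_i^2=R^2-\sum_{j\neq i}V_j^2$. The map $D$ of Section~\ref{ss:Neumann} also
comes from that paper, where it serves to analyse a family constructed beforehand.
Here it defines the family.\medskip

\noindent Our two tools are classical. Lemma~\ref{lem:Hilbert} is the real form of
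the identity behind Hilbert's solution of Waring's problem \cite{Hil09}, and we
include its usual proof by convexity; see \cite[Chapter I]{Bar02}.
Lemma~\ref{lem:Fourier} follows the standard way of proving density of ridge
functions by duality and the Fourier transform, as in \cite{Cyb89,Hor91}. The
contribution of this note is the observation that these tools fit together:
Hilbert's identity lets the induction in \eqref{eq:cone} run on pure powers alone,
and pure powers are all that the Fourier argument needs. Table~\ref{tab} compares
the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.17\textwidth}
>{\raggedright\arraybackslash}p{0.47\textwidth}
>{\raggedright\arraybackslash}p{0.26\textwidth}}
\hline
\textbf{Step} & \textbf{In \cite{BDP26a}} & \textbf{Here}\\
\hline
Power saturation & Polarization & The definition\\
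\hline
Cone saturation & A singular limit producing squares, sign reversal for squares,
passage to products, induction on families of products & Hilbert's identity\\
\hline
Density & Nachbin's theorem & Fourier inversion\\
\hline
Neumann case & Separation of points and tangent vectors, Nachbin's theorem with
boundary, the Whitney--Schwarz theorem, a quoted density result for even functions
& Taylor's formula and a cut-off\\
\hline
\end{tabular}
\vspace{1mm}
\caption{\small Ingredients of the two proofs.}\label{tab}
\end{table}

\section{Density of the saturations}

\subsection{Pure powers and Fourier inversion}\label{ss:proof}
In the lemmas of this subsection, $M$ may have a boundary and $\V:M\to\R^m$ is an
arbitrary smooth map. We start with the identity that reverses signs.

\begin{lemma}[Hilbert's identity]\label{lem:Hilbert}
Let $N\geq2$ be even and $a\in\R^q$. There are $c\in\R$ and
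$a_1,\dots,a_J\in\R^q$ such that
\[
(a\cdot w)^N=c\,|w|^N-\sum_{j=1}^J(a_j\cdot w)^N\qquad\text{for all }w\in\R^q.
\]
\end{lemma}

\begin{proof}
The polynomials $w\mapsto(b\cdot w)^N$ with $|b|=1$ form a compact subset of a
finite-dimensional space. Its convex hull is therefore compact, and so contains
their mean over the unit sphere. This mean is rotation invariant and homogeneous
of degree $N$, hence equal to $c|w|^N$ for some $c$. Absorbing the positive convex
weights into the vectors, we get
\[
c\,|w|^N=\sum_{j=0}^J(a_j\cdot w)^N,\qquad a_0\neq0 .
\]
Applying the same orthogonal map and the same dilation to all the $a_j$ changes
only the constant $c$. We may thus arrange that $a_0=a$.
\end{proof}

\begin{lemma}[Pure powers]\label{lem:powers}
Let $n\geq0$.
\begin{enumerate}
\item If $\varphi\in\sE_0$, then $\varphi^{p^n}\in\sE_n$.
\item If $p$ is even and $\varphi\in\sF_0=\Span\{1,V_1,\dots,V_{m+1}\}$, then
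$\varphi^{p^n}\in\sF_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is immediate from \eqref{eq:power}, and (2) is trivial for $n=0$.
Assume (2) at rank $n$, for all elements of $\sF_0$, and put $N=p^{n+1}$. The map
$\W:=(1,V_1,\dots,V_{m+1})$ satisfies $|\W|^2=1+R^2$. For
$\varphi=a\cdot\W\in\sF_0$, Lemma~\ref{lem:Hilbert} gives
\begin{equation}\label{eq:signs}
\varphi^N=c\,(1+R^2)^{N/2}-\sum_{j=1}^J\big((a_j\cdot\W)^{p^n}\big)^p\in\sC_n,
\qquad\text{while}\qquad
-\varphi^N=-\big(\varphi^{p^n}\big)^p\in\sC_n .
\end{equation}
Hence $\varphi^N\in\sF_{n+1}$.
\end{proof}

\begin{lemma}[Approximation by pure powers]\label{lem:Fourier}
Let $X\subset C^\infty(M)$ be a vector space containing $(1+\xi\cdot\V)^{p^n}$ for
all $\xi\in\R^m$ and $n\geq0$. Then, for every $k\geq0$, the closure of $X$ in
$C^k(M)$ contains $f\circ\V$ for all $f\in C_c^\infty(\R^m)$.
\end{lemma}

\begin{proof}
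Let $T$ be a continuous linear form on $C^k(M)$ that vanishes on $X$, extended
$\C$-linearly to $C^k(M;\C)$. By the Hahn--Banach theorem, it suffices to show
that $T(f\circ\V)=0$.

For $N=p^n$, the polynomial $\xi\mapsto T\big((1+\xi\cdot\V)^N\big)$ vanishes on
$\R^m$, hence on $\C^m$. The entire functions $(1+z/N)^N$ converge to $e^z$
locally uniformly, and so do all their derivatives. Therefore
\[
T\big(e^{i\xi\cdot\V}\big)
=\lim_{N=p^n\to\infty}T\Big(\big(1+\tfrac{i}{N}\,\xi\cdot\V\big)^N\Big)=0,
\qquad\xi\in\R^m .
\]
The map $\xi\mapsto e^{i\xi\cdot\V}$ is continuous into $C^k(M;\C)$, with norm
$O((1+|\xi|)^k)$, and $\widehat f$ decays rapidly. The Fourier inversion formula
for $f$, composed with $\V$, thus converges in $C^k(M;\C)$, and
\[
T(f\circ\V)=\frac1{(2\pi)^m}\int_{\R^m}\widehat f(\xi)\,
T\big(e^{i\xi\cdot\V}\big)\,d\xi=0 .\qedhere
\]
\end{proof}

The embedding hypothesis enters only through a basic extension property. If $\V$
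is a smooth embedding, then
\begin{equation}\label{eq:ext}
C^\infty(M)=\{f\circ\V:\ f\in C_c^\infty(\R^m)\}.
\end{equation}
Indeed, in suitable local coordinates of $\R^m$, the compact set $\V(M)$ is a
linear subspace, or half of one near a boundary point. So for $u\in C^\infty(M)$,
the function $u\circ\V^{-1}$ extends smoothly near each point of $\V(M)$, and a
finite partition of unity glues these extensions.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X$ be $\sE_\infty$ in case (1) and $\sF_\infty$ in case (2). By
Lemma~\ref{lem:powers}, $X$ satisfies the hypothesis of Lemma~\ref{lem:Fourier}.
In view of \eqref{eq:ext}, $X$ is dense in $C^\infty(M)$ for every $C^k$ norm, and
so for the $C^\infty$ topology. As $C^\infty(M)$ embeds continuously and densely
in $H^r(M)$, the space $X$ is dense in $H^r(M)$. For complex-valued functions,
approximate the real and imaginary parts separately.
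\end{proof}

\subsection{Description of the stages}
This subsection is not needed for the density theorems.

\begin{proof}[Proof of Corollary~\ref{cor:stages}]
Let $E=\Span\{1,f_1,\dots,f_q\}$. Viewed as a polynomial in $\xi$, the function
$(1+\sum_j\xi_jf_j)^N$ has as coefficients positive multiples of all the monomials
of degree at most $N$ in the $f_j$. A linear form on $\mathcal P_N(E)$ that
vanishes on these functions for all $\xi$ is therefore zero, so that
\[
\mathcal P_N(E)=\Span\{\varphi^N:\varphi\in E\}.
\]
Lemma~\ref{lem:powers} now gives $\mathcal P_{p^n}(\sE_0)\subset\sE_n$. Since
$\sC_n$ is a convex cone, \eqref{eq:signs} gives
$\mathcal P_{p^{n+1}}(\sF_0)\subset\sC_n\cap(-\sC_n)\subset\sF_{n+1}$. The reverse
inclusions are in \eqref{eq:upper}.
\end{proof}

\begin{remark}
The converse of Theorem~\ref{th:main}(1) is elementary, and we recall the argument
of \cite[Proposition 2.1]{BDP26a}. If $\sE_\infty$ is dense in $H^r(M)$ for some
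$r>1+\frac12\dim M$, then polynomials in $\V$ are dense in $C^1(M)$. They must
then separate points and detect every nonzero tangent vector. Hence $\V$ is an
injective immersion of a compact manifold, that is, an embedding.
\end{remark}

\subsection{Profiles satisfying the Neumann condition}\label{ss:Neumann}
We use two standard facts about the scale $H^s_{\mathrm N}$. First, the
eigenfunctions of $\Delta_{\mathrm N}$ are smooth up to the boundary and span a
dense subspace of each $H^s_{\mathrm N}$. Second, as in \cite{BDP26a}, we use that
\begin{equation}\label{eq:scale}
H^s_{\mathrm N}=\{u\in H^s(M):\partial_\nu u|_{\partial M}=0\},
\qquad \tfrac32<s<\tfrac72,
\end{equation}
with equivalent norms \cite{Gri67,See72}.\medskip

\noindent Let $(y,\rho)\in\partial M\times[0,3\eps)$ be boundary normal
coordinates, with $3\eps<1$. Fix a smooth nonincreasing function $\chi$ on
$[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
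\[
h(\rho):=\chi(\rho/\eps)\,\rho^2+\big(1-\chi(\rho/\eps)\big)\rho .
\]
Since $\chi'\leq0$ and $\rho^2\leq\rho$, we have $h'>0$ on $(0,3\eps)$. Define
$D:M\to M$ by $D(y,\rho)=(y,h(\rho))$ in the collar and as the identity elsewhere.
This is a smooth bijection, it is a diffeomorphism of the interior, and
$D(y,\rho)=(y,\rho^2)$ for $\rho\leq\eps$. Given a smooth embedding
$\V:M\to\R^m$, we set
\[
G_j:=V_j\circ D\quad(1\leq j\leq m+1),\qquad
\mathcal G:=(G_1,\dots,G_m)=\V\circ D .
\]
Near the boundary $G_j(y,\rho)=V_j(y,\rho^2)$, so $\partial_\nu G_j=0$ on
$\partial M$. Moreover, $G_{m+1}$ is the function \eqref{eq:aux} associated with
$\mathcal G$.

\begin{proof}[Proof of Theorem~\ref{th:Neumann}]
Let $X$ be either saturation. Its elements are polynomials in the $G_j$, so they
satisfy the Neumann condition and lie in $H^s_{\mathrm N}$ for all $s<7/2$. It
suffices to approximate each eigenfunction $u$ by elements of $X$. Since the norms
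increase with $s$, we may assume that $3/2<s<7/2$ and, by \eqref{eq:scale}, work
with the norm of $H^s(M)$.

We apply Lemmas~\ref{lem:powers} and \ref{lem:Fourier} to $\mathcal G$, with
$k=4$, and \eqref{eq:ext} to $\V$. This shows that the closure of $X$ contains
$v\circ D$ for every $v\in C^\infty(M)$.

As $\partial_\nu u=0$ on $\partial M$, Taylor's formula in the collar reads
\[
u(y,\rho)=\alpha(y)+\beta(y)\rho^2+\gamma(y,\rho)\rho^3,
\]
with $\alpha,\beta,\gamma$ smooth. For $0<\delta<\eps$, let
$w_\delta:=\chi(\rho/\delta)\gamma(y,\rho)\rho^3$, extended by zero to $M$. The
function $v_\delta:=(u-w_\delta)\circ D^{-1}$ is smooth in the interior and equals
$\alpha(y)+\beta(y)\rho$ for $\rho\leq\delta^2$. Hence $v_\delta\in C^\infty(M)$,
and $u-w_\delta=v_\delta\circ D$ lies in the closure of $X$.

The derivatives of order $j$ of $w_\delta$ are $O(\delta^{3-j})$, and its support
has volume $O(\delta)$. Thus $\|w_\delta\|_{L^2}\leq C\delta^{7/2}$ and
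$\|w_\delta\|_{H^4}\leq C\delta^{-1/2}$. By interpolation,
\[
\|w_\delta\|_{H^s}\leq C\|w_\delta\|_{L^2}^{1-s/4}\|w_\delta\|_{H^4}^{s/4}
\leq C\delta^{7/2-s}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
So $u$ lies in the closure of $X$. The complex case follows by taking real and
imaginary parts.
\end{proof}

\end{document}
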